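\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\p}{\partial}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of convergence for a cross-diffusion system\\
with two different mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

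\begin{abstract}
We consider two populations on the one-dimensional torus which move down the
gradient of their total density at different speeds. Elbar proved that every
admissible approximation sequence for this system converges to a weak solution.
We give a shorter, self-contained proof under the same hypotheses. It uses no
Young measures and does not analyze how the oscillations are distributed. The
div--curl lemma gives a weak limit which is linear in the entropy. For a
Kruzhkov entropy, all the terms of this limit cancel except the one containing
the defect of the flux, and the defect must then vanish.
\end{abstract}

\section{Introduction}

Let $\T=\R/\mathbb Z$ and $\nu>0$, $\nu\ne1$. This note is about the system
\begin{equation}\label{eq:system}
\begin{cases}
\p_t m-\p_x(m\,\p_x\rho)=0,\\
\p_t n-\nu\,\p_x(n\,\p_x\rho)=0,
\end{cases}
\qquad \rho=m+n,\qquad t>0,\quad x\in\T,
\end{equation}
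for two nonnegative densities $m$ and $n$. It describes populations which
disperse to avoid crowding \cite{BT,GP}, and it is also used for cells with
different mobilities \cite{LLP}. The natural estimates bound $m,n$ in $L^\infty$
and $\p_x\rho$ in $L^2$, but give no control on the derivative of either species.
Along a sequence of approximate solutions, each flux is therefore a product of
two factors which converge only weakly.

\subsection{Previous results on this model and on related systems}

Segregated solutions of \eqref{eq:system} were constructed by Bertsch, Gurtin,
Hilhorst and Peletier \cite{BGHP}, and the case $\nu=1$ was treated in
\cite{BGH}. Local classical solutions are due to Druet, Hopf and J\"ungel
\cite{DHJ}, and global measure-valued solutions to Hopf and J\"ungel \cite{HJ}.
For equal mobilities and independent drifts in one dimension, global weak
solutions were obtained by M\'esz\'aros and Parker \cite{MP} through $BV$
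estimates, and by Skrzeczkowski \cite{Skr} through compensated compactness.

The theorem proved here is due to Elbar \cite[Theorem 1.3]{Elbar}. He found a
one-parameter family of entropies for \eqref{eq:system} and showed that
approximations which respect it converge to weak solutions. His proof, the only
one we know of, studies the joint Young measure of $\p_x\rho$ and of the variable
$a$ defined below. He disintegrates this measure and computes the conditional
mean of $\p_x\rho$ given $a$. This turns a second div--curl relation into an
identity between covariances, and Chebyshev's integral inequality then shows that
the law of $a$ is a Dirac mass where $\p_x\rho\neq0$. The set $\{\p_x\rho=0\}$ is
handled separately. The proof below needs none of these steps.

\subsection{The activity variable and the defect}

Given approximations $(m^k,n^k)$, we follow \cite{Elbar} and set
\begin{equation}\label{eq:variables}
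\rho^k=m^k+n^k,\qquad a^k=\frac{m^k+\nu n^k}{\rho^k},\qquad \xi^k=\p_x\rho^k .
\end{equation}
The \emph{activity} $a^k$ is the mean mobility of the mixture, and
\begin{equation}\label{eq:species}
m^k=\frac{\nu-a^k}{\nu-1}\,\rho^k,\qquad n^k=\frac{a^k-1}{\nu-1}\,\rho^k .
\end{equation}
The density $\rho^k$ converges strongly to $\rho$, while $a^k\weakto a$ and
$\xi^k\weakto\xi=\p_x\rho$ only weakly. The obstruction to passing to the limit
is thus the \emph{defect} $d$, defined along a subsequence by
\begin{equation}\label{eq:defect}
d^k:=(a^k-a)\,\xi^k\weakto d\quad\text{weakly in }L^2 .
\end{equation}
We have to show that $\rho d=0$. A similar reduction is made in
\cite[Section 2]{Skr}.

\subsection{Kruzhkov entropies}

Each entropy of \cite{Elbar} comes from a function $\phi$ of the activity, and
its flux from a function $M$ with $(M(z)/z)'=\nu\phi'(z)/z^2$. We deduce from the
div--curl lemma that
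\begin{equation}\label{eq:idea}
\bigl(aM(a^k)-\nu\phi(a^k)\bigr)\,d^k+\nu\phi(a^k)\,d\weakto0
\quad\text{on }\{\rho>0\}.
\end{equation}
Suppose that we could choose $\phi(z)=(z-a)_+$, where $a=a(t,x)$ is the weak
limit. Then $M(z)=\nu(z-a)_+/a$, so the first term of \eqref{eq:idea} would be
identically zero, leaving $(a^k-a)_+\,d\weakto0$. This forces $a^k$ to converge
strongly wherever $d\neq0$, and so $d=0$. The choice can be justified because
\eqref{eq:idea} is linear in $\phi$ and the family of entropies is large enough.

Centering a Kruzhkov entropy at the weak limit is Tartar's classical device for
scalar conservation laws \cite{Tartar}. To implement it we use the function
$\one_{\{v<a^k\}}$ of kinetic formulations \cite{LPT}. From \cite{Elbar} we take
the entropy family, its pairing with the conservation laws through the div--curl
lemma, and the Laplace transform argument of Lemma~\ref{lem:complete}. What we
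add is the combination \eqref{eq:idea}, which makes Tartar's cancellation work
although $\xi^k$ oscillates and has no sign.

\subsection{Notations and main result}

We fix $T>0$ and write
\[
Q=(0,T)\times\T,\qquad \al=\min\{1,\nu\},\qquad \be=\max\{1,\nu\},\qquad
I=[\al,\be].
\]
Constants denoted by $C$ do not depend on $k$, and the measure $\diff x\diff t$
is omitted from space-time integrals.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:system} with data $(m_0,n_0)$ is a pair of
nonnegative functions $m,n\in L^\infty(Q)$ such that
$\rho=m+n\in L^2(0,T;H^1(\T))$ and, for all $\varphi\in C_c^\infty([0,T)\times\T)$,
\begin{align*}
\int_Q\bigl(m\,\p_x\rho\,\p_x\varphi-m\,\p_t\varphi\bigr)
 &=\int_\T m_0\,\varphi(0,\cdot)\diff x,\\
\int_Q\bigl(\nu n\,\p_x\rho\,\p_x\varphi-n\,\p_t\varphi\bigr)
 &=\int_\T n_0\,\varphi(0,\cdot)\diff x .
\end{align*}
\end{definition}

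\begin{thm}[Elbar]\label{thm:main}
Let $T>0$, $\nu>0$, $\nu\neq1$, and let $m_0,n_0\in L^\infty(\T)$ be nonnegative.
If $(m^k,n^k)$ is an admissible approximation sequence with these data
(Definition~\ref{def:admissible}), then its weak-$*$ limit $(m,n)$ is a weak
solution of \eqref{eq:system} on $Q$.
\end{thm}

As in \cite{Elbar}, the theorem concerns an arbitrary admissible sequence, and we
do not construct a particular scheme. Section~\ref{sec:family} gives two
properties of the entropies, and Section~\ref{sec:admissible} establishes
\eqref{eq:idea}. We prove that the defect vanishes in Section~\ref{sec:defect}
and conclude in Section~\ref{sec:fluxes}. Only textbook analysis is used without
proof.

\section{Structure of the entropy family}\label{sec:family}

For $\al<z<\be$, put
\[
B(z)=(z-\al)(\be-z)=-z^2+(\nu+1)z-\nu,\qquad
X(z)=\frac{\al\log(z-\al)-\be\log(\be-z)}{\be-\al}.
\]
Then $X'(z)=z/B(z)>0$, and $X$ maps $(\al,\be)$ onto $\R$. For $1<s<\be/\al$, let
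\[
w_s(z)=e^{-(s-1)X(z)}=(z-\al)^{-\gamma}(\be-z)^{\gamma\be/\al},\qquad
\gamma=\frac{(s-1)\al}{\be-\al}\in(0,1).
\]
Thus $w_s\in L^1(I)$, and $Bw_s$ tends to zero at both ends of $I$. The functions
\begin{equation}\label{eq:family}
\phi_s(z)=\int_\al^z w_s(v)\diff v,\qquad M_s(z)=sz\,\phi_s(z)+B(z)w_s(z)
\end{equation}
are therefore continuous on $I$ and vanish at $\al$. They are the functions of
\cite[Lemma 2.4]{Elbar}. (There $X$ is defined up to an additive constant, which
only multiplies $\phi_s$ and $M_s$ by a common positive factor.)

\begin{lemma}\label{lem:M}
For $1<s<\be/\al$ and $z\in I$,
\[
M_s(z)=\nu z\int_\al^z\frac{w_s(v)}{v^2}\diff v .
\]
\end{lemma}

\begin{proof}
On $(\al,\be)$ we have $Bw_s'=-(s-1)zw_s$ and $(B/z)'=\nu/z^2-1$. Hence
\[
\Bigl(\frac{M_s}{z}\Bigr)'=sw_s+\Bigl(\frac{\nu}{z^2}-1\Bigr)w_s-(s-1)w_s
=\frac{\nu w_s}{z^2}.
\]
Integrate from $\al$, where $M_s$ vanishes.
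\end{proof}

The next lemma is the uniqueness theorem for the Laplace transform; compare
\cite[Proposition 2.6]{Elbar}.

\begin{lemma}\label{lem:complete}
Let $J\subset(1,\be/\al)$ be a nonempty open interval. If $g\in L^\infty(I)$ and
$\int_I g\,w_s\diff v=0$ for all $s\in J$, then $g=0$ almost everywhere.
\end{lemma}

\begin{proof}
The function $F(\zeta)=\int_I g\,e^{-(\zeta-1)X}\diff v$ is holomorphic in the
strip $\{\zeta\in\C:\operatorname{Re}\zeta\in J\}$, because
$|e^{-(\zeta-1)X}|\le w_{s_1}+w_{s_2}$ when
$s_1\le\operatorname{Re}\zeta\le s_2$. It vanishes on $J$, hence on the whole
strip. For fixed $s\in J$, the map $\tau\mapsto F(s+i\tau)$ is the Fourier
transform of $(g\,w_s/X')\circ X^{-1}\in L^1(\R)$. So this function is zero, and
so is $g$.
\end{proof}

\section{Admissible approximations and a div--curl identity}
\label{sec:admissible}

\subsection{Admissible sequences and the div--curl lemma}

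\begin{definition}\label{def:admissible}
A sequence of pairs $(m^k,n^k)$ of nonnegative functions on $[0,T)\times\T$ is an
\emph{admissible approximation sequence} with data $(m_0,n_0)$ if, with the
notation \eqref{eq:variables}, it satisfies the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $0<\rho^k\le C$ and $a^k\in I$ almost everywhere.
\item\label{A2} $\rho^k\to\rho$ in $L^p(Q)$ for all $1\le p<\infty$, and
$\xi^k\weakto\xi:=\p_x\rho$ in $L^2(Q)$.
\item\label{A3} $(m^k,n^k,a^k)$ converges weakly-$*$ in $L^\infty(Q)$ to
$(m,n,a)$, with $m,n\geq0$ and $m+n=\rho$.
\item\label{A4} The distributions
\begin{align*}
r_0^k&=\p_t\rho^k-\p_x(a^k\rho^k\xi^k),\\
r_1^k&=\p_t(a^k\rho^k)-\p_x\bigl(((\nu+1)a^k-\nu)\rho^k\xi^k\bigr)
\end{align*}
tend to zero in $L^2(0,T;H^{-1}(\T))$.
\item\label{A5} There is a nonempty open interval $J\subset(1,\be/\al)$ such
that, for each $s\in J$,
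\[
\p_t\bigl((\rho^k)^s\phi_s(a^k)\bigr)-\p_x\bigl((\rho^k)^sM_s(a^k)\xi^k\bigr)
\quad\text{is bounded in }L^1(Q).
\]
\item\label{A6} $m^k(0,\cdot)\to m_0$ and $n^k(0,\cdot)\to n_0$ in $L^2(\T)$.
\end{enumerate}
\end{definition}

This is \cite[Definition 3.1]{Elbar}. That definition also asks that the
densities and fluxes in \ref{A4} and \ref{A5} be bounded in $L^2(Q)$, which
follows from \ref{A1} and \ref{A2}. By \ref{A4} and \eqref{eq:species}, $m^k$ and
$n^k$ belong to $H^1(0,T;H^{-1}(\T))$, and their values at $t=0$ are understood
as traces in this space.

We need the following form of the div--curl lemma of Murat and Tartar
\cite{Murat,Tartar}. More general versions are known \cite{CDM}, but this one has
a direct proof by the classical method of introducing a potential.

\begin{lemma}\label{lem:divcurl}
Let $u^k,\eta^k$ be bounded in $L^\infty(Q)$ and $p^k,q^k$ be bounded in
$L^2(Q)$, with $u^k\weakto u$ and $p^k\weakto p$ in $L^2(Q)$. Assume that
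$\p_tu^k-\p_xp^k\to0$ in $L^2(0,T;H^{-1}(\T))$ and that
$\sigma^k:=\p_t\eta^k-\p_xq^k$ is bounded in $L^1(Q)$. Then
\[
(u^k-u)\,q^k-(p^k-p)\,\eta^k\to0\quad\text{in }\mathcal D'(Q).
\]
\end{lemma}

\begin{proof}
The statement is local, so we work on a rectangle
$R=(0,T)\times(x_0,x_0+\frac12)$. There we can write
$\p_tu^k-\p_xp^k=\p_xe^k$ with $e^k\to0$ in $L^2(R)$, and in the limit
$\p_tu=\p_xp$. Hence there is $Z^k\in H^1(R)$, of mean zero, such that
\[
\p_xZ^k=u^k-u,\qquad \p_tZ^k=p^k-p+e^k .
\]
The functions $Z^k$ are uniformly Lipschitz in $x$. Comparing $Z^k$ with its
average in $x$ over an interval of length $\ell\le\frac12$, and using the $L^2$
bound on $\p_tZ^k$, we get
\[
|Z^k(t,x)-Z^k(t',x)|\le C\ell+C\sqrt{|t-t'|/\ell}.
\]
So the $Z^k$ are equicontinuous. Their means are zero and their gradients tend
weakly to zero, so $Z^k\to0$ uniformly by the Arzel\`a--Ascoli theorem.

Let $\psi\in C_c^\infty(R)$. The function $\psi Z^k$ is continuous, compactly
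supported and in $H^1(R)$, so by mollification it can be used to test the
equation $\p_t\eta^k-\p_xq^k=\sigma^k$. This gives
\[
\int_R\psi\,\bigl(q^k\p_xZ^k-\eta^k\p_tZ^k\bigr)
=\int_RZ^k\bigl(\psi\sigma^k+\eta^k\p_t\psi-q^k\p_x\psi\bigr)\to0 .
\]
Since $\eta^ke^k\to0$ in $L^2(R)$, the lemma follows.
\end{proof}

\subsection{The div--curl identity}

From now on $(m^k,n^k)$ is admissible, and $P=\{(t,x)\in Q:\rho(t,x)>0\}$. The
limit $a$ takes its values in $I$. The sequence $d^k=(a^k-a)\xi^k$ is bounded in
$L^2(Q)$, and we pass to a subsequence along which \eqref{eq:defect} holds.

\begin{proposition}\label{prop:identity}
For each $s\in J$,
\begin{equation}\label{eq:identity}
aM_s(a^k)\,d^k-\nu\phi_s(a^k)\,(d^k-d)\weakto0\quad\text{weakly in }L^2(P).
\end{equation}
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:divcurl} with $\eta^k=(\rho^k)^s\phi_s(a^k)$ and
$q^k=(\rho^k)^sM_s(a^k)\xi^k$, and with each of the two pairs
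\begin{align*}
(u^k,p^k)&=\bigl(\rho^k,\ \rho^ka^k\xi^k\bigr)
 \weakto\bigl(\rho,\ \rho(a\xi+d)\bigr),\\
(u^k,p^k)&=\bigl((\nu+1-a^k)\rho^k,\ \nu\rho^k\xi^k\bigr)
 \weakto\bigl((\nu+1-a)\rho,\ \nu\rho\xi\bigr).
\end{align*}
This is allowed by \ref{A4} and \ref{A5}, since $\p_tu^k-\p_xp^k$ equals $r_0^k$
for the first pair and $(\nu+1)r_0^k-r_1^k$ for the second. In the conclusion of
the lemma we may replace $\rho^k$ by $\rho$ everywhere, keeping $\xi^k$
unchanged. Indeed, $\rho^k\to\rho$ and $(\rho^k)^s\to\rho^s$ in $L^2(Q)$ and the
remaining factors are bounded in $L^2(Q)$, so the error tends to zero in
$L^1(Q)$. Using $a^k\xi^k=a\xi^k+d^k$, we find that $\rho^{s+1}E_1^k$ and
$\rho^{s+1}E_2^k$ tend to zero in $\mathcal D'(Q)$, where
\begin{align*}
E_1^k&=\phi_s(a^k)\bigl(a(\xi^k-\xi)+d^k-d\bigr),\\
E_2^k&=M_s(a^k)\,d^k+\nu\phi_s(a^k)(\xi^k-\xi).
\end{align*}
Both sequences are bounded in $L^2(Q)$, and any weak limit point $E$ of either
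one satisfies $\rho^{s+1}E=0$. Hence both tend weakly to zero in $L^2(P)$. So
does $aE_2^k-\nu E_1^k$, which is the left-hand side of \eqref{eq:identity}.
\end{proof}

\section{Vanishing of the defect}\label{sec:defect}

We first extend \eqref{eq:identity} to all entropies, by writing it with an
additional variable $v\in I$. We then select the Kruzhkov entropy by integrating
over $v>a(t,x)$.

\begin{thm}\label{thm:defect}
We have $d=0$ almost everywhere on $P$.
\end{thm}

\begin{proof}
On $P\times I$, define
\[
G^k(t,x,v)=\one_{\{v<a^k\}}
\left[\Bigl(\frac{a\,a^k}{v^2}-1\Bigr)d^k+d\right].
\]
Note that $|G^k|\le C(|d^k|+|d|)$. By \eqref{eq:family} and Lemma~\ref{lem:M},
the left-hand side of \eqref{eq:identity} equals $\nu\int_IG^kw_s\diff v$.

Let $\psi\in L^2(P)$. The functions $g^k(v)=\int_PG^k(\cdot,\cdot,v)\,\psi$ are
bounded in $L^\infty(I)$, and Proposition~\ref{prop:identity} says that
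$\int_Ig^kw_s\diff v\to0$ for each $s\in J$. By Lemma~\ref{lem:complete}, zero is
the only weak-$*$ limit point of $(g^k)$. Thus $G^k$ tends to zero when tested
against any product $\psi(t,x)\theta(v)$ with $\theta\in L^2(I)$. These products
span a dense subspace of $L^2(P\times I)$, so
\begin{equation}\label{eq:kinetic}
G^k\weakto0\quad\text{weakly in }L^2(P\times I).
\end{equation}

We now integrate over $v>a$. If $a^k\le a$, then $G^k$ vanishes for these $v$.
If $a^k>a$, then
\[
\int_a^{a^k}\Bigl(\frac{a\,a^k}{v^2}-1\Bigr)\diff v
=a\,a^k\Bigl(\frac1a-\frac1{a^k}\Bigr)-(a^k-a)=0 .
\]
In both cases $\int_a^\be G^k\diff v=(a^k-a)_+\,d$. Testing \eqref{eq:kinetic}
against $d\,\one_{\{v>a\}}\in L^2(P\times I)$ therefore gives
$\int_P(a^k-a)_+\,d^2\to0$. We also have $\int_P(a^k-a)\,d^2\to0$ by \ref{A3}.
Since $|y|=2y_+-y$, it follows that
\[
\int_P|a^k-a|\,d^2\to0 .
\]
As $|a^k-a|\le\be-\al$, this implies that $(a^k-a)\,d\to0$ strongly in $L^2(P)$.
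The sequence $\xi^k$ is bounded in $L^2(P)$, so
\[
\int_Pd^2=\lim_{k\to\infty}\int_Pd^k\,d
=\lim_{k\to\infty}\int_P\xi^k\,(a^k-a)\,d=0 . \qedhere
\]
\end{proof}

\section{Identification of the fluxes}\label{sec:fluxes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sign and regularity conditions of Definition~\ref{def:weak} are contained in
\ref{A2} and \ref{A3}. Passing to the limit in \eqref{eq:species} gives
$m=(\nu-a)\rho/(\nu-1)$, and Theorem~\ref{thm:defect} gives $\rho d=0$ on $Q$.
Since $\rho^k\to\rho$ strongly in $L^2(Q)$, we obtain, weakly in $L^1(Q)$,
\[
m^k\xi^k=\rho^k\,\frac{(\nu-a)\xi^k-d^k}{\nu-1}
\weakto\rho\,\frac{(\nu-a)\xi-d}{\nu-1}=m\xi,
\qquad
n^k\xi^k=\rho^k\xi^k-m^k\xi^k\weakto n\xi .
\]
By \eqref{eq:species} and the definition of $r_0^k$ and $r_1^k$,
\[
\p_tm^k-\p_x(m^k\xi^k)=\frac{\nu r_0^k-r_1^k}{\nu-1},\qquad
\p_tn^k-\nu\,\p_x(n^k\xi^k)=\frac{r_1^k-r_0^k}{\nu-1},
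\]
and the right-hand sides tend to zero in $L^2(0,T;H^{-1}(\T))$. Testing the first
equation against $\varphi\in C_c^\infty([0,T)\times\T)$ yields
\[
\int_Q\bigl(m^k\xi^k\,\p_x\varphi-m^k\,\p_t\varphi\bigr)
-\int_\T m^k(0,\cdot)\,\varphi(0,\cdot)\diff x\to0 .
\]
By the convergence of the fluxes, \ref{A3} and \ref{A6}, this is the first
identity of Definition~\ref{def:weak} in the limit. The second follows in the
same way from the equation for $n^k$.
\end{proof}

\end{document}
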